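\documentclass[12pt,a4paper]{amsart}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}
\usepackage{amssymb,latexsym}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mod}{\mbox{-}{\rm Mod}}
\newcommand{\fmod}{\mbox{-}{\rm mod}}
\newcommand{\proj}{\mbox{-}{\rm proj}}

\begin{document}

\title{Endomorphism rings and universal abelian categories}
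\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri-Viale and Prest attached a universal abelian category $\cA(T)$ to any representation $T$ of a quiver in an abelian category $\cA$. We show that Nori's description by modules over an endomorphism ring also holds in this generality. There is a fibre functor $\omega$ on $\cA$ such that, for every $T$, the category $\cA(T)$ consists of the continuous $\End(\omega T)$-modules lying in $\cA$. Over a field we characterise the fibre functors with this property. We also determine exactly when continuity is automatic. Finally, we show that Nori's coalgebra and tensor product exist for all projective representations over a Noetherian ring precisely when its global dimension is at most $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Nori defined his category {\rm EHM} of effective homological motives by applying the following result to the singular homology of pairs of varieties, see \cite[Chapter 7]{HMS}.\\

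\noindent {\bf Theorem {\rm (Nori)}.} {\it Let $R$ be a commutative Noetherian ring and $T:D\to R\fmod$ a representation of a quiver. Among the factorisations of $T$ through a faithful exact $R$-linear functor on an abelian category there is a universal one, $D\to\cC(T)\to R\fmod$.

If $D$ is finite then $\cC(T)$ is the category of $\End(T)$-modules which are finitely generated over $R$. In general it is the $2$-colimit of these categories over the finite subquivers of $D$.}\\

The first half of this theorem needs no hypotheses. Caramello proved it for arbitrary modules in \cite{BVCL}, by means of regular logic. Barbieri-Viale and Prest \cite{BVP} then proved it for any target, using Freyd's free abelian category.\\

\noindent {\bf Theorem {\rm (Barbieri-Viale and Prest)}.} {\it Every representation $T:D\to\cA$ in an $R$-linear abelian category has a universal factorisation $T=F_T\tilde T$ with $F_T:\cA(T)\to\cA$ faithful, exact and $R$-linear. The category $\cA(T)$ is a Serre quotient of the free $R$-linear abelian category ${\rm Ab}_R(D)$.}\\

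These constructions do not give the second half, which says what extra structure on an object of $\cA$ makes it an object of $\cA(T)$. Ivorra \cite{I} has a description by comodules when $\cA$ is a category of finite length, with finite-dimensional Hom spaces over a field. Our aim is to prove the second half for every $\cA$.

We may assume $\cA$ skeletally small, since $\cA(T)$ does not change when $\cA$ is replaced by an abelian subcategory containing the image of $T$. A {\it fibre functor} is a faithful exact $R$-linear functor $\omega:\cA\to R\Mod$. Put
$$S:=\End(\omega),\qquad E:=\End(\omega T).$$
There is a ring homomorphism $S\to E$. We say that an $E$-module {\it lies in} $\cA$ if, as an $S$-module, it is isomorphic to $\omega X$ for some $X\in\cA$. The annihilators of finitely many elements of the modules $\omega T_d$ define a topology on $E$, and a module is {\it continuous} if each of its elements has open annihilator. We obtain full subcategories $E\fmod^{\rm c}_\cA\subseteq E\fmod_\cA$ of $E\Mod$, and a commutative diagram
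$$\xymatrix{D\ar[r]^-{\tilde T}\ar@/_/[dr]_-{T} & \cA(T)\ar[r]^-{\Psi_T}\ar[d]^{F_T} & E\fmod^{\rm c}_\cA\ar[d]\\ & \cA\ar[r]^-{\omega} & S\Mod}$$

\noindent {\bf Theorem A.} {\it Let $R$ be a commutative ring and $\cA$ a skeletally small $R$-linear abelian category. For every sufficiently large cardinal $\kappa$ there is a fibre functor $\omega$, embedding $\cA$ fully in $S\Mod$, such that the following hold for every quiver $D$ and every $T:D\to\cA$.
\begin{enumerate}
\item The functor $\Psi_T:\cA(T)\to E\fmod^{\rm c}_\cA$ is an equivalence.
\item If $D$ has at most $\kappa$ vertices and arrows then
$$\cA(T)\simeq E\fmod_\cA\quad\mbox{and}\quad {\rm D}^b(\cA(T))\simeq {\rm D}^b_\cA(E),$$
where the last category consists of the objects of ${\rm D}^b(E\Mod)$ whose cohomology lies in $\cA$. For any $D$, the category $\cA(T)$ is the $2$-colimit of the categories $\End(\omega T|_{D'})\fmod_\cA$ over the finite subquivers $D'$.
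\item We have $E\fmod^{\rm c}_\cA=E\fmod_\cA$ if and only if there is no measurable cardinal $\mu$ with $\kappa<\mu\leq|\cA(T)|$.
\end{enumerate}}

\medskip
Since $\kappa$ is at our disposal, every $\cA(T)$ is described by a single abstract ring, with neither a topology nor a colimit. This applies in particular to {\rm EHM} and to $\T$-motives. No other choice of $\omega$ avoids the measurable cardinals in (3), see Corollary \ref{bounded}.

One would also like to know which fibre functors satisfy (1), since not all do. For example, take $R=\Z$, the forgetful functor on $\Z_\ell\fmod$, and a single vertex represented by $\Z_\ell$. Then $E\fmod^{\rm c}_\cA=\Z_\ell\fmod$, whereas $\cA(T)$ has countable Hom groups.

For a pro-object $P=(P_a)$ and an ind-object $I=(I_b)$ of $\cA$ put
$$\Hom(P,I):=\varinjlim_{a,b}\Hom(P_a,I_b),\quad \omega P:=\varprojlim_a\omega P_a,\quad \omega I:=\varinjlim_b\omega I_b.$$
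Give $\omega P$ the limit topology and $\omega I$ the discrete one. Applying $\omega$ yields a map to the continuous $S$-linear maps
$$c:\Hom(P,I)\to\Hom^{\rm c}_S(\omega P,\omega I).$$
Call $\omega$ {\it complete} if $c$ is always injective, and is bijective whenever $P$ or $I$ is an object of $\cA$.\\

\noindent {\bf Theorem B.} {\it If $\omega$ is complete then $\Psi_T$ is an equivalence for every $D$ and $T$. When $R$ is a field the converse holds.}\\

We do not prove the converse over general rings. On a category of finite length every fibre functor is complete. The forgetful functor on $R\fmod$, for $R$ Noetherian, is complete only if $R$ is Artinian, so for other $R$ the ring in Theorem A differs from Nori's.

Two further parts of Nori's theory, the coalgebra and the tensor product, do not generalise in the same way. It is recorded at the end of \cite[\S 1]{BVHP}, following Paranjape, that the original construction of the tensor product over a Noetherian ring is justified only in global dimension at most $2$. We show that both statements are false over every other Noetherian ring (Theorem \ref{gldim}).

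Several of our tools are classical. The use of an injective left exact functor is Mitchell's \cite{M}, and the use of Beck's theorem for Tannakian reconstruction is as in Deligne \cite{De}. Building on work of Makkai, Prest \cite{P} realises the functor category of a definable category inside the modules over the endomorphism ring of a suitable generator. Those embeddings concern one category at a time. Here $\omega$ is fixed before $T$, and the image of $\cA(T)$ is identified. The topological form of Nori's description appears in \cite{ABV}. Lemma \ref{groups} adapts to our setting Isbell's theorem on vector spaces, see \cite[\S 4]{ABCPR}, and is proved by the ultrafilter method of \L o\'s and Eda.\\

Section 1 contains the proof of Theorem B. In Section 2 we construct $\omega$ and prove Theorem A. Section 3 treats motives, coalgebras and tensor products.

\subsection*{Notation} Throughout, $R$ is a commutative ring, and additive categories and functors are $R$-linear. Modules are left modules. We write $R\fmod$ and $R\proj$ for the finitely generated and the finitely generated projective modules, and $|\cB|$ for the number of isomorphism classes of objects of $\cB$.

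\section{Fibre functors and continuous modules}
We express $\cA(T)$ by means of a comonad, and then compare its comodules with $E$-modules.

\subsection{The universal category}\label{univ}
We use two features of the construction in \cite[\S 1]{BVP}. First, every object of $\cA(T)$ is a subquotient of a finite sum of objects $\tilde T_d$. Second, restriction along $\tilde T$ is fully faithful on exact functors from $\cA(T)$ to any abelian category. For ${\rm Ab}_R(D)$ this is \cite[Proposition 1.4]{BVHP}, and it passes to Serre quotients.

It follows that $E=\End(\omega F_T)$. Thus $\Psi_TZ:=\omega F_TZ$ is an $E$-module lying in $\cA$. It is continuous, being a subquotient of a finite sum of modules $\omega T_d$.

\begin{lemma}\label{formal}
{\rm (a)} Let $F:\cB\to\cA$ be a faithful exact functor on a small abelian category, and let $T$ be its restriction to the underlying quiver of $\cB$. Then $\cA(T)\simeq\cB$ over $\cA$.

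{\rm (b)} For any $T$, the category $\cA(T)$ is the $2$-colimit of the $\cA(T|_{D'})$ over the finite subquivers $D'$.
\end{lemma}
\begin{proof}
(a) The universal property gives a faithful exact $G:\cA(T)\to\cB$ with $G\tilde T\cong{\rm id}$. As $G$ is faithful and exact, $\tilde T$ is an exact functor. Then $\tilde TG\cong{\rm id}$, since this holds after restriction along $\tilde T$.

(b) The $2$-colimit is abelian, has a faithful exact functor to $\cA$, and receives a lift of $T$. The universal properties give exact functors in both directions, and they are quasi-inverse for the same reason.
\end{proof}

\subsection{Left exact functors}\label{lex}
Let $\hA={\rm Ind}(\cA^{\rm op})$ be the category of left exact functors $\cA\to R\Mod$. The following facts are in \cite[\S 8.6]{KS}. It is a Grothendieck category, in which kernels and filtered colimits are computed objectwise. The contravariant embedding $X\mapsto h_X:=\Hom(X,-)$ is full and exact, and $\Hom(h_X,Y)=Y(X)$. The extension of an exact functor by filtered colimits is exact.

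An object of $\hA$ is {\it finitely generated} if it is a quotient of some $h_X$. Equivalently, it belongs to every directed family of subobjects of which it is the union. Every object is the directed union of its finitely generated subobjects.

A fibre functor $\omega$ is an object of $\hA$, and we put $Y^*:=\Hom(Y,\omega)$. A pro-object $P$ corresponds to $Y=\varinjlim h_{P_a}$, and then $\omega P=Y^*$. The annihilators of the finitely generated subobjects of $Y$ form a basis of neighbourhoods of $0$.

An ind-object $I$ gives a functor $\Phi:\hA\to R\Mod$, namely $\Phi(Y)=\varinjlim Y(I_b)$, which is left exact and preserves filtered colimits. Every functor with these two properties arises in this way, because $X\mapsto\Phi(h_X)$ is a left exact contravariant functor, that is, an ind-object. In these terms $c$ becomes
$$c:\Phi(Y)\to\Hom_S^{\rm c}(Y^*,\Phi(\omega)),\qquad c(\theta)(f)=\Phi(f)\theta.$$

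\subsection{The comonad}\label{comonad}
Put $\cB:=\cA(T)$ and $F:=F_T$. The functor $h_Z\mapsto h_{FZ}$ extends to an exact functor $F_!:\hB\to\hA$, whose right adjoint $F^*$ is composition with $F$. Let $(L,\varepsilon,\delta)$ be the comonad $L=F_!F^*$ on $\hA$. It is left exact and preserves filtered colimits.

\begin{lemma}\label{beck}
The functor $F_!$ is faithful. Moreover, $Z\mapsto F_!h_Z$ is an anti-equivalence from $\cB$ to the category of $L$-comodules of the form $(h_X,\rho:h_X\to Lh_X)$.
\end{lemma}
\begin{proof}
Let $W=\varinjlim h_{Z_a}$ be non-zero. A non-zero element of $W(Z)$ is represented by maps $Z_a\to Z$ which are non-zero for all large $a$. Their images under $F$ are non-zero, so $F_!W\neq0$. Thus the exact functor $F_!$ is faithful, and by Beck's theorem it identifies $\hB$ with the category of $L$-comodules.

It remains to see that $W$ is representable if $F_!W$ is. Writing $W$ as the union of its finitely generated subobjects, we see that $W$ is finitely generated whenever $F_!W$ is. So there is an epimorphism $h_Z\to W$. Its kernel is sent by $F_!$ to a representable object, and so is finitely generated too. Hence $W$ is the cokernel of a map of representables, and is representable.
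\end{proof}

By adjunction $E=\End(F^*\omega)=(L\omega)^*$. Under this identification $s\in S$ maps to $s\circ\varepsilon$, and the product is
$$e\cdot e'=e\circ Le'\circ\delta.$$
In particular $s\cdot e=s\circ e$ and $e\cdot s=e\circ Ls$. If $Z$ corresponds to $(h_X,\rho)$ then the action on $\Psi_TZ=\Hom(h_X,\omega)$ is
\begin{equation}\label{action}
e\cdot x=e\circ Lx\circ\rho .
\end{equation}

The topology of $E$ agrees with that of $(L\omega)^*$. Indeed, an element $m\in\Psi_TZ$ is a map $h_Z\to F^*\omega$, and $e\cdot m=0$ if and only if $e$ vanishes on the image of $F_!m$. These images are cofinal among the finitely generated subobjects of $L\omega$. The annihilators of the elements $m$ form a basis for the topology of $E$, by Section \ref{univ}.

\subsection{Proof of Theorem B: sufficiency}
Let $\omega$ be complete. Taking both $P$ and $I$ in $\cA$ shows that $\omega:\cA\to S\Mod$ is fully faithful. Injectivity of $c$ for $\Phi=\Hom(h_X,L^n-)$ says the following, for every $n\geq0$:
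\begin{equation}\label{sep}
\mbox{if $g:h_X\to L^nY$ and $L^nf\circ g=0$ for all $f\in Y^*$, then $g=0$.}
\end{equation}

The functor $\Psi_T$ is faithful. To see that it is full, take comodules $(h_X,\rho)$ and $(h_{X'},\rho')$ and an $E$-linear map $\omega X\to\omega X'$. Being $S$-linear, this map is $x\mapsto x\circ g$ for some $g:h_{X'}\to h_X$. By \eqref{action},
$$e\circ Lx\circ(\rho\circ g-Lg\circ\rho')=0$$
for all $e$ and $x$. Applying \eqref{sep} with $n=0$ and then $n=1$ shows that $g$ is a map of comodules.

Now suppose given a continuous action of $E$ on $\omega X$ extending that of $S$. For $x\in\omega X$ the map $e\mapsto e\cdot x$ from $(L\omega)^*$ to $\omega X$ is continuous and $S$-linear. By completeness there is a unique $\rho_x:h_X\to L\omega$ with $e\cdot x=e\circ\rho_x$ for all $e$. By uniqueness $\rho_x$ is additive in $x$. Also $\rho_{sx}=Ls\circ\rho_x$, because $e\cdot(sx)=(e\circ Ls)\cdot x$.

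So $x\mapsto\rho_x$ is an $S$-linear map $\omega X\to\Phi(\omega)$, where $\Phi=\Hom(h_X,L-)$. By completeness again, there is $\rho:h_X\to Lh_X$ with $\rho_x=Lx\circ\rho$ for all $x$. Thus the given action has the form \eqref{action}.

The identity $1\cdot x=x$ reads $x\circ\varepsilon\circ\rho=x$, whence $\varepsilon\circ\rho=1$ by \eqref{sep}. Moreover
\begin{align*}
(e\cdot e')\cdot x&=e\circ Le'\circ L^2x\circ\delta\circ\rho,\\
e\cdot(e'\cdot x)&=e\circ Le'\circ L^2x\circ L\rho\circ\rho .
\end{align*}
Applying \eqref{sep} with $n=0,1,2$ in turn gives $\delta\circ\rho=L\rho\circ\rho$. Hence $(h_X,\rho)$ is a comodule, and by Lemma \ref{beck} our module comes from $\cA(T)$. \qed

\subsection{Proof of Theorem B: necessity}
Let $R=k$ be a field and suppose that every $\Psi_T$ is an equivalence. Lemma \ref{formal}(a), applied to the identity of $\cA$, shows that $\omega:\cA\to S\Mod$ is fully faithful. We may assume that $\cA$ has an object $X_0\neq0$. Put $M:=\omega X_0$, and fix a pro-object $P$ and an ind-object $I$.

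\medskip
{\it A test category.} Let $\cB$ have as objects the tuples $(V,X,W,a,b)$, where $X\in\cA$, the $k$-vector spaces $V$ and $W$ are finite-dimensional, and
$$a:V\to\Hom(P,X),\qquad b:W^\vee\to\Hom(X,I)$$
are linear maps with $b(\varphi)a(v)=0$ in $\Hom(P,I)$ for all $v$ and $\varphi$. Morphisms are triples of maps compatible with $a$ and $b$. We omit $a$ and $b$ when they are clear. Kernels and cokernels are formed componentwise, so $\cB$ is abelian and
$$F(V,X,W):=(V\otimes X_0)\oplus X\oplus(W\otimes X_0)$$
is faithful and exact. By Lemma \ref{formal}(a) we may regard $\cB$ as an $\cA(T)$.

We have $\omega F=J_1\oplus J_2\oplus J_3$, where $J_1=V\otimes M$, $J_2=\omega X$ and $J_3=W\otimes M$. The natural filtration
$$(0,0,W)\subseteq(0,X,W)\subseteq(V,X,W)$$
shows that $\Hom(J_i,J_j)=0$ for $i>j$, that $\End(J_2)=S$, and that $\End(J_1)=\End(J_3)=\End_k(M)$.

A map $J_1\to J_2$ is determined by its values on the objects $(k,X,0)$. These amount to a linear map $p:M\to\omega P$, and any $p$ occurs, through $v\otimes m\mapsto c(a(v))p(m)$. Dually, a map $J_2\to J_3$ is given by its values on the objects $(0,X,k)$, which amount to an arbitrary linear map $q:\omega I\to M$.

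Finally $\Hom(J_1,J_3)=0$. Indeed, choose bases of $V$ and $W^\vee$. Their images under $a$ and $b$ can be represented by maps from a single term of $P$, and to a single term of $I$, with all composites zero. If $X'\subseteq X$ is the sum of the images of the former maps, then $(V,X',0)$ is a subobject of $(V,X,W)$. It has the same $J_1$, and its $J_3$ is zero. Therefore
$$E=\begin{pmatrix}\End_k(M)&0&0\\ \Hom_k(M,\omega P)&S&0\\ 0&\Hom_k(\omega I,M)&\End_k(M)\end{pmatrix},$$
with $q\cdot p=0$ for the off-diagonal entries.

\medskip
{\it Some continuous modules.} Let $\alpha:\omega P\to\omega X$ and $\beta:\omega X\to\omega I$ be $S$-linear, with $\alpha$ continuous and $\beta\alpha=0$. Define an $E$-module
$$N(\alpha,\beta):=M\oplus\omega X\oplus M$$
by letting the diagonal entries act in the obvious way, $p$ act by $\alpha p$, and $q$ act by $q\beta$. This module lies in $\cA$, and $\Psi_T(k,X,k,a,b)=N(c(a),c(b))$.

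It is also continuous. Choose a term $P'$ of $P$ such that $\alpha$ vanishes on the kernel of $\omega P\to\omega P'$. The annihilator of an element $m$ of the first summand contains the annihilator of $m$ in $\Psi_T(k,P',0)$. For $x\in\omega X$, represent $\beta x$ by $y\in\omega I'$, where $I'$ is a term of $I$. The annihilator of $x$ contains the intersection of those of $x\in\Psi_T(0,X,0)$ and $y\in\Psi_T(0,I',k)$. The third summand is $\Psi_T(0,0,k)$.

\medskip
{\it Conclusion.} By hypothesis $N(\alpha,\beta)\cong\Psi_T(V,X',W,a,b)$ for some object of $\cB$, and the isomorphism respects the three summands. The $\End_k(M)$-linear endomorphisms of $M$ are scalars, and $\omega$ is fully faithful. So the components of the isomorphism come from isomorphisms $k\cong V$, $X\cong X'$ and $k\cong W$. Transporting $a$ and $b$ along these, we find
$$(\alpha,\beta)=(c(a),c(b))\quad\mbox{with}\quad a\in\Hom(P,X),\ b\in\Hom(X,I),\ ba=0.$$
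The pair $(a,b)$ is unique. Indeed, given a second pair, the identity of $N(\alpha,\beta)$ lifts to a morphism of $\cB$ by fullness of $\Psi_T$, and the components of that morphism are identities.

Taking $I=0$, and then $P=0$, shows that $c$ is bijective on $\Hom(P,X)$ and on $\Hom(X,I)$. Any $\theta\in\Hom(P,I)$ factors as $ba$ through some $X\in\cA$. If $c(\theta)=0$ then $(c(a),c(b))$ is a pair as above, so it lifts to a pair $(a',b')$ with $b'a'=0$. But $a'=a$ and $b'=b$ by what we have just proved, so $\theta=0$. Thus $\omega$ is complete. \qed

\subsection{Injective fibre functors}
Call $\omega\in\hA$ {\it saturated} if it is injective and every finitely generated object of $\hA$ embeds in some finite power $\omega^n$. Such an $\omega$ is exact and faithful. The next proof is a variant of Mitchell's argument.

\begin{prop}\label{sat}
A saturated $\omega$ is complete. More precisely, let $\Phi$ and $Y$ be as in Section \ref{lex}. Then $c$ is injective. Moreover, an $S$-linear map $\xi:Y^*\to\Phi(\omega)$ is in the image of $c$ as soon as it vanishes on the annihilator of a subobject $Y_0\subseteq Y$ which embeds in some $\omega^n$.
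\end{prop}
\begin{proof}
A non-zero $\theta\in\Phi(Y)$ lies in $\Phi(Y')$ for some finitely generated $Y'\subseteq Y$. Extend an embedding $Y'\to\omega^n$ to $f:Y\to\omega^n$. Then $\Phi(f)\theta\neq0$, so $c$ is injective.

The restriction $Y^*\to Y_0^*$ is onto, so $\xi$ factors through it and we may assume $Y=Y_0$. Let $\iota=(\iota_j):Y\to\omega^n$ be an embedding, with cokernel $\pi:\omega^n\to Q$. Put $\theta:=(\xi(\iota_j))_j\in\Phi(\omega^n)$. By $S$-linearity, every $g\in Q^*$ satisfies
$$\Phi(g\pi)\theta=\xi(g\pi\iota)=0.$$
By the first part $\Phi(\pi)\theta=0$, that is, $\theta\in\Phi(Y)$. Now $c(\theta)$ and $\xi$ agree on the $\iota_j$. These generate $Y^*$ over $S$ since $\omega$ is injective, so $c(\theta)=\xi$.

For a continuous $\xi$ we may take $Y_0$ finitely generated, so $\omega$ is complete.
\end{proof}

\begin{cor}\label{length}
If all objects of $\cA$ have finite length then every fibre functor is complete. If $\Lambda$ is a left Noetherian $R$-algebra then the forgetful functor on $\Lambda\fmod$ is complete if and only if $\Lambda$ is left Artinian.
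\end{cor}
\begin{proof}
The finitely generated subobjects of $h_X$ are representable and correspond to the quotients of $X$. In the finite length case it follows that all subobjects of $h_X$ are representable and that $h_X$ has finite length. So finitely generated objects are representable, and the exact functor $\omega$ is injective by Baer's criterion.

Choose $h_X\to\omega^n$ with minimal kernel $h_{X'}$. If $X'\neq0$ then there is a non-zero map $h_{X'}\to\omega$, and extending it to $h_X$ contradicts minimality. So $\omega$ is saturated.

This covers Artinian $\Lambda$. Otherwise take a strictly decreasing sequence of left ideals $\Lambda_n$. The canonical map from the pro-object $(\Lambda_n)$ to $\Lambda/\bigcap_n\Lambda_n$ is non-zero and is killed by $c$.
\end{proof}

\section{A fibre functor for every abelian category}

\subsection{Construction}\label{constr}
Choose an injective object $u$ of ${\rm Ind}(\cA)$ in which every object of $\cA$ embeds. Put $uX:=\Hom(X,u)$, and let $U:\hA\to R\Mod$ be the functor attached to $u$ in Section \ref{lex}, so that $Uh_X=uX$. It is exact and preserves colimits.

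It is also faithful. Indeed, if $Y=\varinjlim h_{P_a}$ and $0\neq y\in Y(X)$, then composing $y$ with an embedding $X\to u$ gives a non-zero element of $UY=\varinjlim\Hom(P_a,u)$.

Let $\kappa$ be an infinite cardinal which bounds $|R|$, the number of morphisms in a skeleton of $\cA$, and all the $|uX|$. Put $\lambda:=2^\kappa$, so that $\lambda^\kappa=\lambda$. The group
$$K:=(\Q\oplus\Q/\Z)^{(\lambda)}$$
is an injective cogenerator of abelian groups, and contains every abelian group of cardinality at most $\lambda$. Define
$$\omega X:=\Hom_\Z(uX,K).$$
Passing to filtered colimits gives
\begin{equation}\label{dual}
Y^*=\Hom_\Z(UY,K)
\end{equation}
naturally in $Y\in\hA$. The ring $\End(K)$ maps to $S$, and acts on \eqref{dual} by composition.

Say that $Y$ is {\it small} if $|UY|\leq\lambda$. Finitely generated objects are small, and so are quotients of sums of at most $\lambda$ small objects.

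\begin{lemma}\label{small}
Every small object embeds in $\omega$, and $\omega$ is saturated. For every $T$ we have $|UL\omega|\leq\max(\lambda,|\cA(T)|)$.
\end{lemma}
\begin{proof}
By \eqref{dual} the object $\omega$ is injective. An embedding $UY\to K$ gives a map $Y\to\omega$ whose kernel is killed by $U$, and so is zero. This proves the first sentence.

The object $L\omega$ is a quotient of a sum of objects $h_{FZ}$, indexed by the pairs $(Z,m)$ with $Z$ in a skeleton of $\cA(T)$ and $m\in\omega FZ$. Since $|\omega FZ|\leq\lambda^\kappa=\lambda$, the bound follows.
\end{proof}

\subsection{A lemma on abelian groups}
Recall that an uncountable cardinal $\mu$ is {\it measurable} if it carries a non-principal $\mu$-complete ultrafilter. Such a cardinal is strongly inaccessible. If a set $\Gamma$ carries a non-principal $\kappa^+$-complete ultrafilter, then there is a measurable $\mu$ with $\kappa<\mu\leq|\Gamma|$. See \cite[Chapter 10]{J}.

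\begin{lemma}\label{groups}
Let $V$ be an abelian group such that no measurable $\mu$ satisfies $\kappa<\mu\leq|V|$. Then every $\End(K)$-linear map $\xi:\Hom(V,K)\to K$ is evaluation at an element of $V$.
\end{lemma}
\begin{proof}
Embed $V$ in $V'=(\Q\oplus\Q/\Z)^{(\Gamma)}$ with $|\Gamma|\leq|V|$. Suppose that the composite of $\xi$ with the surjection $\Hom(V',K)\to\Hom(V,K)$ is evaluation at $v$. Every map vanishing on $V$ then kills $v$, so $v\in V$. Hence we may assume $V=V'$.

Let $(f_i)$ be a family of maps $V\to K$ such that $V/\bigcap\ker f_i$ has cardinality at most $\lambda$. This holds for any family of at most $\kappa$ maps. We claim:
\begin{equation}\label{local}
\mbox{there is $v\in V$ with $\xi(f_i)=f_i(v)$ for all $i$.}
\end{equation}
Indeed, choose $f:V\to K$ with kernel $\bigcap\ker f_i$, and write $f_i=s_if$ with $s_i\in\End(K)$. Every endomorphism of $K$ which kills $f(V)$ kills $\xi(f)$. So $\xi(f)=f(v)$ for some $v$, and then $\xi(f_i)=s_if(v)=f_i(v)$.

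For $\Sigma\subseteq\Gamma$ let $p_\Sigma$ be the corresponding projection of $V$. Call $\Sigma$ {\it null} if $\xi(fp_\Sigma)=0$ for all $f$. Subsets of null sets are null. A disjoint union $\Sigma$ of at most $\kappa$ null sets $\Sigma_i$ is null. To see this, apply \eqref{local} to $fp_\Sigma$ and the $fp_{\Sigma_i}$, obtaining
$$\xi(fp_\Sigma)=fp_\Sigma(v)=\sum_ifp_{\Sigma_i}(v)=0.$$

There is no infinite sequence of disjoint non-null sets $\Sigma_n$. Otherwise \eqref{local} would give maps $f_n$ and an element $v$ with $f_np_{\Sigma_n}(v)\neq0$ for all $n$, whereas $v$ has finite support.

Thus the subsets of $\Gamma$ modulo null sets form a finite Boolean algebra. Each of its atoms defines a $\kappa^+$-complete ultrafilter on $\Gamma$, which is principal by hypothesis. So some finite $\Sigma$ has null complement, and $\xi(f)=\xi(fp_\Sigma)$ for all $f$. Since $p_\Sigma V$ is countable, \eqref{local} applies to the family of all the $fp_\Sigma$. It gives $\xi(f)=f(p_\Sigma v)$ for all $f$.
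\end{proof}

\subsection{Proof of Theorem A}
We use the functor $\omega$ of Section \ref{constr}, and put $\cB=\cA(T)$. By Lemma \ref{small} and Proposition \ref{sat}, $\omega$ is complete. So it is fully faithful, and (1) follows from Theorem B.

\medskip
{\it Proof of {\rm (3)}.} Suppose that there is no measurable $\mu$ with $\kappa<\mu\leq|\cB|$. By inaccessibility and Lemma \ref{small}, the group $V:=UL\omega$ satisfies the hypothesis of Lemma \ref{groups}. Let $E$ act on $\omega X$, extending the action of $S$, and let $x\in\omega X$. Consider the $S$-linear map
$$\xi:E=\Hom_\Z(V,K)\to\omega X=\Hom_\Z(uX,K),\qquad \xi(e)=e\cdot x.$$
For each $t\in uX$ the map $e\mapsto\xi(e)(t)$ is $\End(K)$-linear, so it is evaluation at some $v_t\in V$. Each $v_t$ comes from a finitely generated subobject of $L\omega$. The sum $Y_0$ of these subobjects is small, and $\xi$ vanishes on its annihilator. By Lemma \ref{small} and Proposition \ref{sat}, $\xi$ is in the image of $c$. Hence $\xi$ is continuous, and the annihilator of $x$ is open.

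Conversely, let $\mu$ be measurable with $\kappa<\mu\leq|\cB|$. Since $|\cA|\leq\kappa$ and $\mu$ is regular, some $h_X$ carries $\mu$ distinct comodule structures $\rho_i$. Choose a monomorphism $x:h_X\to\omega$. The maps $\sigma_i:=Lx\circ\rho_i$ are distinct, and hence so are the maps $U\sigma_i:uX\to V$. As $\mu$ is inaccessible and $|uX|<\mu$, there is $t\in uX$ for which the elements $v_i:=U\sigma_i(t)$ take $\mu$ values. Passing to a subfamily, again indexed by $\mu$, we may assume that
$$v_i\notin V_i:=\sum_{j<i}\Z v_j\quad\mbox{for all } i<\mu.$$

Fix a non-principal $\mu$-complete ultrafilter on $\mu$. Each $\rho_i$ gives an action of $E$ on $\omega X$, and there are fewer than $\mu$ maps $\omega X\to\omega X$. So each $e\in E$ acts by the same map for almost all $i$. These common values define an action of $E$ on $\omega X$ extending that of $S$.

Suppose that this action is continuous. By completeness there is $\sigma:h_X\to L\omega$ with $e\cdot x=e\circ\sigma$ for all $e$. Put $v:=U\sigma(t)$. By \eqref{action} and \eqref{dual}, every homomorphism $e:V\to K$ satisfies $e(v_i)=e(v)$ for almost all $i$.

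Now the ideals $\{n\in\Z: nv\in V_i\}$ increase with $i$, so they are constant from some $i_0$ on. For $i\geq i_0$ we have $v_i\notin V_i+\Z v$. Indeed, $v_i\in V_i+nv$ would give $nv\in V_{i+1}$, hence $nv\in V_i$ and $v_i\in V_i$. Start with the zero map on $V_{i_0}+\Z v$ and extend it to $K$-valued maps along the chain $V_i+\Z v$. At each step we can choose an extension which does not kill $v_i$, since $K$ is an injective cogenerator. Extending finally to $V$, we get $e$ with $e(v)=0$ and $e(v_i)\neq0$ for all $i\geq i_0$. This is a contradiction, so the action is not continuous.

\medskip
{\it Proof of {\rm (2)}.} If $D$ has size at most $\kappa$ then $|\cB|\leq|{\rm Ab}_R(D)|\leq\kappa$. So $\cB\simeq E\fmod_\cA$ by (1) and (3). The assertion on $2$-colimits follows from this and Lemma \ref{formal}(b).

For the derived categories, put $J:=F^*\omega$. It is injective in $\hB$ because $F_!$ is exact, and $F_!J$ is small by Lemma \ref{small}. If $W\in\hB$ and $F_!W$ is small then $W$ embeds in $J$. Indeed, the adjoint of an embedding $F_!W\to\omega$ has kernel killed by $F_!$, which is faithful. The object $F_!(J/W)$ is again small. By induction, every $h_Z$ has an injective resolution all of whose terms are $J$.

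The exact functor $\Hom(-,J)$ takes this resolution to a free resolution of the $E$-module $\Psi_TZ$. It also induces a bijection $\Hom(h_{Z'},J)\to\Hom_E(E,\Psi_TZ')$. Therefore the natural maps
$$\Ext^n_\cB(Z,Z')\to\Ext^n_{\hB}(h_{Z'},h_Z)\to\Ext^n_E(\Psi_TZ,\Psi_TZ')$$
are bijective for all $n$. For the first map we use that a small abelian category has the same Ext groups as its category of ind-objects \cite[Theorem 15.3.1]{KS}.

By induction on the length of complexes, ${\rm D}^b(\cB)\to{\rm D}^b(E\Mod)$ is fully faithful. Its essential image is the triangulated subcategory generated by $E\fmod_\cA$, which is ${\rm D}^b_\cA(E)$. \qed

\begin{cor}\label{bounded}
Let $\cA\neq0$. There is a fibre functor for which $\Psi_T$ is an equivalence $\cA(T)\simeq E\fmod_\cA$, for all $D$ and $T$, if and only if the measurable cardinals are bounded.
\end{cor}
\begin{proof}
If they are bounded, apply Theorem A with $\kappa$ above the bound.

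Otherwise let $\omega$ be any fibre functor, let $X\neq0$, and let $\mu>|\omega X|$ be measurable. Let $D$ have $\mu$ vertices and no arrows, and let $T$ be constant with value $X$. Then $E=\End_R(\omega X)^\mu$. The limit along a non-principal $\mu$-complete ultrafilter is a ring homomorphism $E\to\End_R(\omega X)$, which makes $\omega X$ an $E$-module lying in $\cA$. Every open left ideal of $E$ contains an element equal to $1$ at all but finitely many vertices, and such an element acts as the identity. So this module is not continuous.
\end{proof}

\section{Theoretical motives and Nori's category}

\subsection{$\T$-motives}
Let $H$ be a model, in $\cA$, of the homological theory $\T$ of \cite{BV}. By \cite[\S 2.2]{BVP}, the category $\cA[\T_H]$ of motives for the regular theory of $H$ is $\cA(H)$, where $H$ is regarded as a representation of Nori's diagram. Theorem A therefore gives:

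\begin{cor}
For a suitable fibre functor $\omega$ on $\cA$, the category $\cA[\T_H]$ is equivalent to the category of $\End(\omega H)$-modules lying in $\cA$.
\end{cor}

For $\cA=\Z\fmod$ a fibre functor is $V\otimes-$, with $V=\omega\Z$ torsion-free, and then $S=\End(V)$. Since ${\rm EHM}\simeq\cA(H^{\rm sing})$, we obtain the following.

\begin{cor}
There is a torsion-free abelian group $V$ with the following property. Let $E$ be the ring of additive operations on the groups $H_i^{\rm sing}(X(\mathbb{C}),Y(\mathbb{C});V)$ which preserve each group and commute with push-forwards and boundary maps. Then {\rm EHM} is equivalent to the category of $E$-modules which, as $\End(V)$-modules, have the form $V\otimes G$ with $G$ finitely generated. Moreover, Ext groups in {\rm EHM} are Ext groups over $E$.
\end{cor}

For the $\Q$-linear categories attached in \cite{BVCL} to $\ell$-adic or de Rham cohomology, no auxiliary functor is needed. Let $k\subseteq k'$ be fields, take $R=k$, and let $T$ have values in finite-dimensional $k'$-vector spaces. By Corollary \ref{length} and Theorem B, $\cA(T)$ is the category of continuous $\End_k(T)$-modules of finite dimension over $k'$. This case is dual to the description by coalgebroids in \cite[\S 6]{De}.

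\subsection{Coalgebras and tensor products}
In this last subsection $R$ is Noetherian and $\cA=R\fmod$. Tensor categories and tensor functors are symmetric.

\begin{theorem}\label{gldim}
The following are equivalent.
\begin{enumerate}
\item[(a)] The global dimension of $R$ is at most $2$.
\item[(b)] For every $T:D\to R\proj$ there is a flat $R$-coalgebra $C$ such that $\cA(T)$ is equivalent, over $R\fmod$, to the category of $C$-comodules which are finitely generated over $R$.
\item[(c)] For every additive tensor category $\cC$ and tensor functor $M:\cC\to R\proj$, there is a tensor structure on $\cA(M)$ for which $M=F_M\tilde M$ is a factorisation of tensor functors.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (a) says that kernels of maps in $R\proj$ are projective, and its consequences (b) and (c) are known. For finite $D'$ the algebra $\End(T|_{D'})$ is such a kernel, so its modules are the comodules over its dual. The colimit of these duals gives (b), as in \cite[Theorem 7.1.12]{HMS}. Statement (c) follows from (a) by \cite[Proposition 1.13]{BVHP}.

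For a map $f:P\to Q$ in $R\proj$, let $T_f$ be the representation $(0,f):R\oplus P\to Q$ of the quiver with one arrow.

(b) $\Rightarrow$ (a). The $R$-module $\ker f$ is the module of morphisms from $(R\to0)$ to $(P\to Q)$, so it is a direct summand of $E=\End(T_f)$. By Nori's theorem $\cA(T_f)=E\fmod$, and we regard $E$ as a $C$-comodule. Then $\Hom_C(E,-)$ is the forgetful functor on finitely generated comodules. Every comodule over a flat coalgebra is the directed union of its finitely generated subcomodules \cite[\S 1.5]{S}, so the same holds on all comodules. Hence
$$\Hom_R(E,Y)\cong\Hom_C(E,C\otimes Y)\cong C\otimes Y$$
naturally in the $R$-module $Y$. This is exact in $Y$, so $E$ and $\ker f$ are projective.

(c) $\Rightarrow$ (a). For $i=1,2$ let $f_i:P_i\to Q_i$ be a map in $R\proj$, with kernel $N_i$ and cokernel $C_i$. Let $\cC$ be the free additive tensor category on two disjoint arrows, and let $M$ extend $T_{f_1}$ and $T_{f_2}$. The category $\cC$ is the direct sum of its parts of given bidegree, which counts the tensor factors coming from each arrow. In bidegree $(1,1)$ the functor $M$ is the commutative square $T_{f_1}\otimes T_{f_2}$.

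Let $z\in P_1\otimes P_2$ be killed by $f_1\otimes1$ and $1\otimes f_2$. On the initial vertex $(R\oplus P_1)\otimes(R\oplus P_2)$ of the square, take the projection to $R\otimes R$ followed by $1\otimes1\mapsto z$. Together with zero on the other three vertices and in the other bidegrees, this defines an endomorphism of $M$.

The inclusions $R\oplus N_i\to R\oplus P_i$ come from $\cA(M)$. By (c) their tensor product does too, so its image is stable under $\End(M)$. This image contains $1\otimes1$, and therefore $z$. Hence $z$ is in the image of $N_1\otimes N_2$.

As $P_1$ and $Q_1$ are flat, the elements $z$ form the kernel of $P_1\otimes N_2\to Q_1\otimes N_2$. The quotient of this kernel by the image of $N_1\otimes N_2$ is
$$\Tor_1^R(C_1,N_2)=\Tor_3^R(C_1,C_2).$$
So $\Tor_3^R$ vanishes on all pairs of finitely generated modules, which is (a).
\end{proof}

\end{document}
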